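# Exact Jain states and the critical filling of a Bose gas with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider pseudospin-1/2 bosons with contact repulsion in a magnetic field, with a Rashba coupling tuned so that the two lowest Landau levels cross. Exact diagonalization for four particles has suggested that, at the first crossing, the interaction energy can vanish up to filling $\nu=2/7$. We prove this for every particle number $N\ge3$, identify the state, and solve the same problem at the higher crossings. Where levels $n$ and $n+1$ cross, the states of zero interaction energy are precisely the images of unprojected composite-fermion wave functions under an explicit one-body map. We count them in closed form on the torus. They exist if and only if $\nu\le 2/(4n+7)$, and at equality they form a single multiplet of Jain states. At any larger filling, the interaction energy per particle within the two levels stays bounded away from zero in the thermodynamic limit. The results hold for all positive interaction strengths and with a Zeeman field. We do not prove a spectral gap.

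## 1. Introduction

Atoms in artificial gauge fields offer a setting in which fractional quantum Hall liquids can be designed [1,2]. Their contact interaction makes some of these liquids exactly solvable. In the lowest Landau level, the densest bosonic state of zero interaction energy is the Laughlin state at $\nu=1/2$. With two components it is the Halperin (221) state at $\nu=2/3$.

A Rashba coupling changes this picture, since each level becomes a spinor built from two neighbouring Landau levels. Within one such level, Laughlin states with higher-order zeros still avoid the interaction [3–6]. At special couplings, the first being $q^2=3B$, the two lowest levels cross. For this point Burrello and Trombettoni proposed a Halperin-type state at $\nu=2/9$ as the densest one of zero interaction energy [4].

Graß, Juliá-Díaz, Burrello and Lewenstein diagonalized the two-level problem on a torus and found denser solutions [7]. The densest appeared for four particles at $\nu=2/7$, which they conjectured to be the critical filling. We know of no later work that identifies this state or shows that it survives in larger systems.

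In this paper we prove the conjecture as the first case of a general result. At the crossing of levels $n$ and $n+1$ the critical filling is

$$
\nu_0=\frac{2}{4n+7}=\frac27,\ \frac2{11},\ \frac2{15},\dots \tag{1}
$$

and the state at $\nu_0$ is an unprojected Jain state [8], dressed by a one-body operator.

Exact Hamiltonians for unprojected Jain states are known in other settings. Rezayi and MacDonald used a $\nabla^2\delta$ interaction for fermions in two degenerate Landau levels [9], whose zero modes were classified in [10]. Bandyopadhyay, Ortiz, Nussinov and Seidel designed pseudopotentials for the whole Jain sequence and classified their zero modes in genus zero [11]. Our planar wave functions, before dressing, are of the kind studied there. Here no interaction has to be designed, because the $s$-wave interaction of the atoms imposes exactly the required conditions.

We define the model in Sec. 2 and describe its levels in Sec. 3. In Sec. 4 we reduce the interaction to $4n+7$ pair amplitudes. Section 5 determines and counts all states of zero interaction energy, and Sec. 6 treats fillings above $\nu_0$. We conclude in Sec. 7.

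## 2. The system

We set $\hbar=1$ and take the mass to be $1/2$. The Hamiltonian is $H=\sum_i h_i+V$, with

$$
h=(\mathbf p+\mathbf A)^2+\Delta\sigma_z,\qquad 
\mathbf A=\tfrac B2(-y,x)+q(\sigma_x,\sigma_y),\qquad 
V=2\sum_{i<j}g_{\sigma_i\sigma_j}\,\delta(\mathbf r_i-\mathbf r_j). \tag{2}
$$

We assume $B,q>0$ and that $g_{\uparrow\uparrow}$, $g_{\downarrow\downarrow}$ and $g_{\uparrow\downarrow}=g_{\downarrow\uparrow}$ are all positive. They need not be equal. The model of [7] has Zeeman field $\Delta=0$. The $N$ bosons live in the plane, or on a rectangular torus with $N_\Phi$ flux quanta and arbitrary boundary phases. On the torus, $\nu=N/N_\Phi$.

A *zero mode* is a state with all particles in the lowest eigenspace of $h$ and with $\langle V\rangle=0$. Such a state minimizes both terms of $H$. Zero modes are therefore ground states among all smooth wave functions, for every interaction strength and without any Landau level truncation.

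## 3. Single-particle Hamiltonian: the crossing levels

Let $z=\sqrt{B/2}\,(x-iy)$, and omit the factor $e^{-|z|^2/2}$ from all wave functions. The ladder operators are $a=\partial_{\bar z}$ and $a^\dagger=\bar z-\partial_z$. After a constant rephasing of the lower spin component,

$$
h=2B\left(a^\dagger a+\tfrac12\right)+2q^2+\Delta\sigma_z+2q\sqrt{2B}\begin{pmatrix}0&a\\ a^\dagger&0\end{pmatrix}.
$$

In these coordinates the torus has area $\pi N_\Phi$. A shift by a period $\lambda$ multiplies a wave function by $e^{\bar\lambda z+|\lambda|^2/2}$ and a constant phase.

Put $B'=B-\Delta$ and $W_l=\sqrt{B'^2+8Bq^2(l+1)}$. For holomorphic $f$ and $l\ge0$, the spinor $(-\gamma_l\,(a^\dagger)^lf,\ (a^\dagger)^{l+1}f)^T$ is an eigenstate of $h$, with

$$
E_l^-=2B(l+1)+2q^2-W_l,\qquad 
\gamma_l=\frac{W_l+B'}{2q\sqrt{2B}}=\frac{2q\sqrt{2B}\,(l+1)}{W_l-B'} . \tag{3}
$$

The remaining levels are the upper branch, with $+W_l$ in place of $-W_l$, and the uncoupled level $(0,f)^T$ at energy $2q^2+B'\ge E^-_{-1}$. Since $E_l^-$ is strictly convex in $l$, two levels with $E_n^-=E_{n+1}^-$ lie below all others.

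From now on we fix such a degeneracy point, with $n\ge0$, and write

$$
m=2n+3,\qquad \gamma=\gamma_n,\qquad \rho=\gamma_{n+1}/\gamma_n .
$$

By Eq. (3), $\gamma_l$ increases strictly with $l$ while $\gamma_l/(l+1)$ decreases strictly. Hence

$$
1<\rho<\frac{n+2}{n+1}. \tag{4}
$$

For $\Delta=0$ the degeneracy point is $q^2=mB$, where $\gamma^2=m/2$ and $\rho=(m+1)/m$.

The two degenerate levels can be described by one scalar function. Any $\phi$ with $\partial_{\bar z}^2\phi=0$ has a unique decomposition $\phi=f_0+a^\dagger f_1$ with $f_0,f_1$ holomorphic. The lowest eigenspace of $h$ consists of the spinors

$$
U\phi=\begin{pmatrix}-\gamma\,(a^\dagger)^n\,(f_0+\rho\,a^\dagger f_1)\\ (a^\dagger)^{n+1}(f_0+a^\dagger f_1)\end{pmatrix}. \tag{5}
$$

Their norm is $\|U\phi\|^2=w_0\|f_0\|^2+w_1\|f_1\|^2$, where $w_0=(n+1)!+\gamma^2n!$ and $w_1=(n+2)!+\gamma^2\rho^2(n+1)!$.

## 4. Many-body Hamiltonian

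A bosonic state in the two levels has the form

$$
\Psi=U^{\otimes N}\Phi,\qquad \Phi=\sum_{s\in\{0,1\}^N}\prod_i(a_i^\dagger)^{s_i}F_s(z_1,\dots,z_N), \tag{6}
$$

with $\Phi$ symmetric and the $F_s$ holomorphic. The label $s_i$ says which level particle $i$ occupies. Writing $|F|^2=\sum_s w_{s_1}\cdots w_{s_N}|F_s|^2$, we have $\|\Psi\|^2=\int|F|^2e^{-\sum_i|z_i|^2}$.

Consider particles 1 and 2, suppressing the positions and labels of the others. Set

$$
z_{1,2}=Z\pm u,\qquad r=-\tfrac12\partial_u,\qquad F_{10}=F_++F_-,\qquad F_{01}=F_+-F_- .
$$

By Bose symmetry, $F_{00}$, $F_+$ and $F_{11}$ are even in $u$, and $F_-$ is odd. We define the pair amplitudes, all evaluated at $u=0$,

$$
X_k=r^{2k}F_{00},\quad S_k=r^{2k}F_+,\quad D_k=2r^{2k+1}F_-,\quad Y_k=r^{2k}F_{11},
$$

and the combination

$$
\Omega=X_{n+1}+D_{n+1}-Y_{n+2}.
$$

The Appendix shows that the pair energy is a sum, with positive weights, of squared norms of the following quantities: $Y_0$; $S_0,\dots,S_{n+1}$; $\Omega$; some combinations of $Y_0$ and these $S_k$; and, for each $0\le k\le n$,

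$$
\begin{aligned}
\downarrow\downarrow:&\quad X_k+D_k-\tfrac{n+2}{k+1}\,Y_{k+1},\\
\uparrow\downarrow:&\quad X_k+D_k-\rho\,\tfrac{n+1}{k+1}\,Y_{k+1},\\
\uparrow\uparrow:&\quad X_k+\rho D_k-\rho^2\,\tfrac{n+1}{k+1}\,Y_{k+1}.
\end{aligned} \tag{7}
$$

Up to sign, the determinant of these three linear forms is $(\rho-1)[n+2-\rho(n+1)]/(k+1)$. It is nonzero by Eq. (4). The interaction therefore controls exactly the $4n+7$ amplitudes

$$
TF=(X_0,\dots,X_n;\ D_0,\dots,D_n;\ S_0,\dots,S_{n+1};\ Y_0,\dots,Y_{n+1};\ \Omega). \tag{8}
$$

More precisely, there is a constant $c_0>0$, independent of $N$ and of the torus, such that

$$
c_0\,\mathcal E\le\langle\Psi,V\Psi\rangle\le c_0^{-1}\mathcal E,\qquad 
\mathcal E=\binom N2\int|TF|^2\,e^{-2|Z|^2-\sum_{i\ge3}|z_i|^2}. \tag{9}
$$

Here $|TF|^2$ includes the weighted sum over the labels of the other particles.

The last entry of Eq. (8) is the essential one. Only the $\downarrow\downarrow$ channel reaches $X_{n+1}$, $D_{n+1}$ and $Y_{n+2}$, so it imposes one condition on three amplitudes. The Halperin state of [4] makes all three vanish separately, and this lowers its filling.

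## 5. Zero modes at the degeneracy points

### 5.1. Composite-fermion structure

Let $J=\prod_{i<j}\theta(z_i-z_j)$. In the plane $\theta(z)=z$. On the torus $\theta$ is the odd Jacobi theta function, which has simple zeros at the periods and no others.

**Theorem 1.** *The state $\Psi=U^{\otimes N}\Phi$ is a zero mode if and only if*

$$
\Phi=J^{m}\chi , \tag{10}
$$

*where $\chi$ is smooth and antisymmetric, and $\partial_{\bar z_i}^2\chi=0$ for all $i$.*

*Proof.* In terms of particles 1 and 2, write $\Phi=G_{00}+\bar z_1G_{10}+\bar z_2G_{01}+\bar z_1\bar z_2G_{11}$. Inserting $a^\dagger=\bar z-\partial_z$ in Eq. (6) gives

$$
\begin{aligned}
G_{11}&=F_{11},\qquad G_{10}=F_{10}-\partial_2F_{11},\qquad G_{01}=F_{01}-\partial_1F_{11},\\
G_{00}&=F_{00}-\partial_ZF_++2rF_-+\left(\tfrac14\partial_Z^2-r^2\right)F_{11}.
\end{aligned}
$$

We show in three steps that all four functions are $O(u^m)$ if and only if $TF=0$.

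First, $F_{11}$ is even and $m$ is odd. So $G_{11}=O(u^m)$ means $F_{11}=O(u^{m+1})$, that is, $Y_0=\dots=Y_{n+1}=0$.

Given this, the first derivatives of $F_{11}$ are $O(u^m)$. Then $G_{10},G_{01}=O(u^m)$ means $F_\pm=O(u^m)$. This is the vanishing of $S_0,\dots,S_{n+1}$ and $D_0,\dots,D_n$.

Given these conditions too, $G_{00}=F_{00}+2rF_--r^2F_{11}+O(u^m)$. The three displayed terms form an even function, and applying $r^{2k}$ to it at $u=0$ gives $X_k+D_k-Y_{k+1}$. This equals $X_k$ for $k\le n$ and $\Omega$ for $k=n+1$. So $G_{00}=O(u^m)$ is equivalent to the remaining conditions in $TF=0$.

The operators $a_j$ and $a_j^\dagger$ with $j\ge3$ preserve divisibility by $u^m$. Hence $TF=0$ holds exactly when every holomorphic coefficient of $\Phi$, as a polynomial in $\bar z_1,\dots,\bar z_N$, is divisible by $(z_1-z_2)^m$. By symmetry and the boundary conditions, the same then holds for every pair and every periodic image. This is divisibility by $J^m$. The quotient is antisymmetric because $m$ is odd. ∎

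In the plane, the zero modes are thus spanned by Eq. (10) with $\chi$ a Slater determinant of the orbitals $z^j$ and $\bar z z^j$, $j\ge0$. These describe composite fermions carrying $m$ vortices in two Landau levels. The orbitals have angular momenta $-1,0,0,1,1,2,2,\dots$. The smallest angular momentum of $\Phi$ among zero modes is therefore

$$
L_N=\frac{mN(N-1)}2+\left\lfloor\frac{(N-2)^2}{4}\right\rfloor-1=\frac{N^2}{2\nu_0}+O(N), \tag{11}
$$

with $\nu_0=2/(2m+1)$ as in Eq. (1). It is attained by the unprojected Jain wave function.

### 5.2. Counting on the torus

**Theorem 2.** *Let $N\ge3$ and $N^*=N_\Phi-mN$. There are no zero modes if $2N^*<N$. Otherwise the space of zero modes has dimension*

$$
\frac{N_\Phi}{N^*}\binom{2N^*}{N}. \tag{12}
$$

*Thus zero modes exist if and only if $\nu\le\nu_0$, and at $\nu=\nu_0$ there are exactly $4n+7$ of them.*

The number $4n+7$ is the centre-of-mass degeneracy at this filling, so the state at $\nu_0$ is unique up to translations. The proof uses theta functions in the manner of [12]. For earlier constructions of Jain states on the torus, see [13].

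*Proof.* Multiply each one-particle function by $e^{-z^2/2}$ and rescale the periods to $1$ and $\tau$. This preserves the condition $\partial_{\bar z}^2\phi=0$. Up to constant phases, $\Phi$ is now periodic under $z_i\to z_i+1$ and acquires the factor $e^{-\pi iN_\Phi(2z_i+\tau)}$ under $z_i\to z_i+\tau$. Also $\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi i(2z+\tau)}\theta(z)$.

With $\mathbf 1=(1,\dots,1)^T$ and unit vectors $e_i$, the boundary conditions on $\chi$ become

$$
\begin{aligned}
\chi(\mathbf z+e_i)&=e^{2\pi i\alpha}\chi(\mathbf z),\\
\chi(\mathbf z+\tau e_i)&=e^{2\pi i\beta}\,e^{-\pi i[2(K\mathbf z)_i+K_{ii}\tau]}\chi(\mathbf z),
\end{aligned}
\qquad K=N^*I+m\,\mathbf 1\mathbf 1^T. \tag{13}
$$

The real numbers $\alpha,\beta$ do not depend on $i$. Let $\mathcal X$ be the space of solutions of Eq. (13) with $\partial_{\bar z_i}^2\chi=0$ for all $i$, and let $\mathcal T$ be its holomorphic subspace. By Theorem 1, we must count the antisymmetric elements of $\mathcal X$.

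*The case $N^*\le0$.* Suppose $\chi\ne0$ is such an element. Choose a maximal set $\mathcal I$ for which $f=\prod_{i\in \mathcal I}\partial_{\bar z_i}\chi\ne0$. Then $f\in\mathcal T$, and $f$ is antisymmetric within $\mathcal I$ and within its complement.

For $i\neq j$, the function $\zeta\mapsto f(\mathbf z+\zeta(e_i-e_j))$ is an entire theta function of degree $2N^*$. If $N^*<0$, it vanishes, which is a contradiction. If $N^*=0$, it is doubly periodic and hence constant. Taking $\zeta=z_j-z_i$ shows that $f$ is symmetric under every transposition. Since $N\ge3$, either $\mathcal I$ or its complement has at least two elements. So again $f=0$.

*The case $N^*>0$.* Now $K$ is positive definite. Define

$$
d_i=\bar z_i-z_i-\frac{\operatorname{Im}\tau}{\pi}\sum_j(K^{-1})_{ij}\,\partial_{z_j}.
$$

These operators preserve Eq. (13), commute with each other, and satisfy $[\partial_{\bar z_i},d_j]=\delta_{ij}$. By subtracting the highest terms in $\bar{\mathbf z}$ one after another, every $\chi\in\mathcal X$ can be written uniquely as $\sum_s\prod_id_i^{\,s_i}f_s$, with $s\in\{0,1\}^N$ and $f_s\in\mathcal T$. Permutations of the particles permute the $d_i$. As a representation of the permutation group, therefore,

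$$
\mathcal X\cong(\mathbb C^2)^{\otimes N}\otimes\mathcal T .
$$

Fourier expansion of Eq. (13) gives the following basis of $\mathcal T$, indexed by $\mu\in\Gamma=\mathbb Z^N/K\mathbb Z^N$:

$$
\Theta_\mu(\mathbf z)=\sum_{v\in\mu+\alpha\mathbf 1+K\mathbb Z^N}\exp\left[\pi i\tau\,v\cdot K^{-1}v+2\pi i\,v\cdot(\mathbf z-\beta K^{-1}\mathbf 1)\right].
$$

A permutation $\sigma$ permutes this basis without phases. Its trace on $\mathcal T$ is thus the size of the kernel of $\sigma-1$ on $\Gamma$. Since $\Gamma$ is finite, this equals the size of the cokernel.

Suppose $\sigma$ has $c$ cycles, with lengths $\boldsymbol\ell=(\ell_1,\dots,\ell_c)^T$. Then $\mathbb Z^N/(\sigma-1)\mathbb Z^N=\mathbb Z^c$, and the columns of $K$ map to those of the $c\times c$ matrix $N^*I+m\boldsymbol\ell\mathbf 1^T$. Hence

$$
\operatorname{tr}_{\mathcal T}\sigma=\det(N^*I+m\boldsymbol\ell\mathbf 1^T)=(N^*)^{c-1}N_\Phi .
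$$

The trace of $\sigma$ on $(\mathbb C^2)^{\otimes N}$ is $2^c$. The antisymmetric subspace therefore has dimension

$$
\frac{N_\Phi}{N^*}\,\frac1{N!}\sum_\sigma\operatorname{sgn}(\sigma)\,(2N^*)^{c(\sigma)}=\frac{N_\Phi}{N^*}\binom{2N^*}{N}.
$$

The last equality is the same trace formula applied to the antisymmetric part of $(\mathbb C^{2N^*})^{\otimes N}$. The result vanishes exactly when $2N^*<N$. ∎

The proof also gives the wave functions. The zero modes are spanned by Eq. (10) with $\chi$ the antisymmetrization of $\prod_id_i^{\,s_i}\Theta_\mu$.

### 5.3. The first degeneracy point: $\nu=2/7$

For $q^2=3B$ and $\Delta=0$ we have $m=3$, and Theorem 2 can be compared with the diagonalization data of [7]. Those data are given per Haldane momentum, with the centre-of-mass degeneracy removed.

| $(N,N_\Phi)$ | $\nu$ | Theorem 2 | Reported in [7] |
|---|---|---|---|
| $(4,12)$, $(5,15)$ | $1/3$ | $0$ | none |
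| $(4,13)$ | $4/13$ | $0$ | none |
| $(4,14)$ | $2/7$ | $7\times1$ | one state |
| $(3,12)$ | $1/4$ | $4\times20$ | 4 at zero momentum, 2 in each of the other 8 sectors |
| $(4,16)$ | $1/4$ | $4\times70$ | 7 at zero momentum, 4 or 5 in each of the other 15 sectors |

All entries are consistent.

The $2/7$ state was also observed in [7] to have no definite level population. This is true for every system size and at every crossing. Suppose the number of labels $s_i=1$ is fixed. For given labels of the other particles, at most one of the three terms of $\Omega$ can then be nonzero, so all three must vanish. Every $F_s$ is consequently divisible by $J^{m+1}$. The argument used above for $N^*<0$, with $m+1$ in place of $m$, gives $\nu\le1/(m+1)$. All zero modes with $1/4<\nu\le2/7$ are therefore superpositions of different level populations.

Finally, the excitation gap found in [7] at $\nu=2/7$ is only $2\times10^{-4}gB$ for equal couplings $g$. A comparably small scale already occurs for two particles, because the forms (7) are nearly dependent. The Appendix exhibits a nonzero two-body eigenvalue below $5.6\times10^{-4}gB$. The smallness of the observed gap is thus not in itself evidence that it closes.

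## 6. Above the critical filling

The absence of exact zero modes does not settle the thermodynamic question, since the energy per particle might still tend to zero at some $\nu>\nu_0$. We now exclude this. Let $E_N$ be the lowest interaction energy of $N$ bosons in the two degenerate levels, which is the problem diagonalized in [7].

**Theorem 3.** *For every $\nu>\nu_0$ there is $c(\nu)>0$ such that $E_N\ge c(\nu)N$ for all $N\ge\nu N_\Phi$, on every torus whose sides are both sufficiently long.*

The idea is that an overfilled state often contains a droplet with less angular momentum than Eq. (11) allows. Density bounds for exact Laughlin zero modes were obtained in [14] through the plasma analogy. Here we need a bound that covers two levels and states of small nonzero energy.

*Proof.* Tracing out particles shows that $E_N/[N(N-1)]$ is nondecreasing in $N$. It therefore suffices to take $N=\lceil\nu N_\Phi\rceil$. Let $\Psi$ be normalized, and put $\varepsilon=\langle\Psi,V\Psi\rangle/N_\Phi$. We may assume $\varepsilon\le1$, and we must bound $\varepsilon$ from below. No constant below depends on the state, the torus or the boundary phases.

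Treat $|F|^2e^{-\sum|z_i|^2}$ as a probability density for $N$ points. Choose a centre $z_0$ uniformly on the torus, and let $\mathbb E$ denote the combined average. Let $\mathcal N(t)$ count the points in the disc $\mathcal B_t=\{|z-z_0|^2\le t\}$, so that $\mathbb E\,\mathcal N(t)=tN/N_\Phi$. The parameter $t\ge1$ will be fixed last, and the torus is taken large enough to contain $\mathcal B_{2t}$.

**Step 1: a second moment bound.** Regard $F$ as a state of two-component bosons in the lowest Landau level, with field operators $\psi_s(z)$ and densities $\hat n_s(z)=\psi_s^\dagger(z)\psi_s(z)$. The commutator $[\psi_s(z),\psi_s^\dagger(z')]$ is the kernel of the Landau level projector. It is a sum of Gaussian images and is uniformly bounded on large tori.

Normal ordering and the Cauchy–Schwarz inequality give, for the pair density $\varrho_{ss'}$,

$$
\begin{aligned}
\varrho_{ss'}(z,z')&\le\tfrac12\langle\hat n_s(z)^2+\hat n_{s'}(z')^2\rangle+C\langle\hat n_s(z)+\hat n_{s'}(z')\rangle,\\
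\langle\hat n_s(z)^2\rangle&\le\varrho_{ss}(z,z)+C\langle\hat n_s(z)\rangle .
\end{aligned}
$$

The diagonal values $\varrho_{00}(z,z)$ and $\varrho_{11}(z,z)$ are given by the amplitudes $X_0$ and $Y_0$. By Eq. (9), their integrals are at most $C\varepsilon N_\Phi$. Integrating over the disc and averaging over $z_0$ gives $\mathbb E\,\mathcal N(t)^2\le Ct^2$.

**Step 2: compact droplets are common.** Fix $\nu_1$ with $\nu_0<\nu_1<\nu$, and set

$$
Q=\sum_i(t-|z_i-z_0|^2)_+=\int_0^t\mathcal N(t')\,dt' .
$$

Then $\mathbb EQ\ge\nu t^2/2$. Since $Q\le t\mathcal N(t)$, Step 1 gives $\mathbb EQ^2\le Ct^4$. By Cauchy–Schwarz,

$$
\tfrac12(\nu-\nu_1)t^2\le(\mathbb EQ^2)^{1/2}\,\operatorname{Prob}(Q\ge\nu_1t^2/2)^{1/2}.
$$

This probability is thus at least some $2p_0>0$ independent of $t$. By Markov's inequality there is a constant $\Lambda$, also independent of $t$, such that the event

$$
\mathcal A=\{Q\ge\nu_1t^2/2,\ \ \mathcal N(2t)\le\Lambda t\}
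$$

has probability at least $p_0$. On $\mathcal A$, the number $k=\mathcal N(t)$ satisfies $\nu_1t/2\le k\le\Lambda t$. The $k$ points in $\mathcal B_t$ obey

$$
\sum_{i=1}^k|z_i-z_0|^2=kt-Q\le kt-\frac{\nu_1t^2}2\le\frac{k^2}{2\nu_1}. \tag{14}
$$

**Step 3: splitting the droplet.** Move $z_0$ to the origin by a magnetic translation, which changes only the boundary phases. Let $\mathcal O_k\subset\mathcal B_t^k$ be the region defined by Eq. (14). Write $\int'$ for the Gaussian-weighted integral over particles $k+1,\dots,N$, restricted to configurations with at most $\Lambda t$ of them in $\mathcal B_{2t}$. With $\mathbf z=(z_1,\dots,z_k)$, the probability of $\mathcal A\cap\{\mathcal N(t)=k\}$ at this centre is at most

$$
\binom Nk\int'\!\!\int_{\mathcal O_k}|F|^2e^{-|\mathbf z|^2}. \tag{15}
$$

Expand $F$ in a Taylor series in $\mathbf z$. A term of degree $d$ in $F_s$ contributes to $\Phi$ with angular momentum $d-s_1-\dots-s_k$ in these variables. Split $F=F^<+F^>$, where $F^<$ collects the terms with angular momentum below $L_k$. We use $|F|^2\le2|F^<|^2+2|F^>|^2$ and treat the two parts separately. Terms of different degree are orthogonal on every domain below, because each domain is invariant under a common rotation.

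**Step 4: large angular momentum is improbable.** Every term of $F^>$ has degree at least $L_k$. Let $0<\eta\le1$. On $\mathcal O_k$,

$$
e^{-|\mathbf z|^2}\le e^{\eta k^2/(2\nu_1)}\,e^{-(1+\eta)|\mathbf z|^2}.
$$

Rescale $\mathbf z$ by $\sqrt{1+\eta}$ in each homogeneous term, enlarge the domain to $\mathcal B_{2t}^k$, and use orthogonality. This gives

$$
\int_{\mathcal O_k}|F^>|^2e^{-|\mathbf z|^2}\le e^{\eta k^2/(2\nu_1)}(1+\eta)^{-L_k}\int_{\mathcal B_{2t}^k}|F|^2e^{-|\mathbf z|^2}.
$$

Since $\nu_1>\nu_0$, we can fix $\eta$ so small that

$$
2\kappa:=\frac{\ln(1+\eta)}{2\nu_0}-\frac{\eta}{2\nu_1}>0 .
$$

By Eq. (11), the prefactor is then at most $e^{-\kappa k^2}$ once $t$, and hence $k$, is large.

After applying $\binom Nk\int'$, the remaining integral is the expected number of $k$-element sets of points in $\mathcal B_{2t}$ that leave at most $\Lambda t$ other points in that disc. This is at most $2^{k+\Lambda t}\le4^{\Lambda t}$. The contribution of $F^>$ to Eq. (15) is therefore at most $2\cdot4^{\Lambda t}e^{-\kappa k^2}$.

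**Step 5: small angular momentum costs energy.** For fixed positions and labels of the other particles, $F^<$ lies in the finite-dimensional space of bosonic $k$-particle polynomials with angular momentum below $L_k$. By Theorem 1 and Eq. (11), $T$ is injective on this space. Hence

$$
\int_{\mathcal O_k}|F^<|^2e^{-|\mathbf z|^2}\le C_t\int_{\mathcal B_t^{k-1}}|TF^<|^2\,e^{-2|Z|^2-\sum_{i=3}^k|z_i|^2}. \tag{16}
$$

One constant $C_t$ serves for the finitely many values of $k$. Each amplitude in Eq. (8), including $\Omega$, sends different angular momenta to different degrees. By orthogonality, replacing $TF^<$ by $TF$ can only increase the right-hand side.

Now apply $\binom Nk\int'$ and use $\binom Nk\le\binom N2\binom{N-2}{k-2}$. As in Step 4, the choice of the $k-2$ further particles contributes a factor of at most $4^{\Lambda t}$. What remains is bounded by the integral $\mathcal E$ of Eq. (9) with $Z$ restricted to $\mathcal B_t$. Averaging over the centre turns this into $t\mathcal E/N_\Phi\le t\varepsilon/c_0$. The averaged contribution of $F^<$ is thus at most $C_t'\varepsilon$.

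Summing over $k$ and comparing with Step 2, we obtain

$$
p_0\le2\Lambda t\,4^{\Lambda t}e^{-\kappa\nu_1^2t^2/4}+C_t''\,\varepsilon .
$$

Fix $t$ so large that the first term is below $p_0/2$. Then $\varepsilon\ge p_0/(2C_t'')$, and since $N\le(\nu+1)N_\Phi$ the theorem follows. ∎

Theorems 2 and 3 make $\nu_0$ a thermodynamic quantity. Add a chemical potential $\mu$, measured from the energy of the two levels. For $0<\mu<c(\nu)$, every minimizer of $E_N-\mu N$ on a large torus satisfies $\lfloor\nu_0N_\Phi\rfloor\le N<\nu N_\Phi$. The zero-temperature filling therefore tends to $\nu_0$ as $\mu\downarrow0$, with the thermodynamic limit taken first.

## 7. Summary and conclusions

We have determined all states of zero interaction energy of a Rashba-coupled Bose gas at the crossings of its levels $E_n^-$ and $E_{n+1}^-$. They are the composite-fermion states (10), dressed by the map (5), and their number on the torus is given by Eq. (12). The critical filling is $2/(4n+7)$, both for finite systems with $N\ge3$ and in the thermodynamic limit.

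At the first degeneracy point this proves the value $2/7$ conjectured in [7] and identifies the state as a Jain state. Ordinary $s$-wave scattering makes it an exact ground state, for any positive interaction strengths and along the whole line of crossings in the $(q,\Delta)$ plane.

We have not proved a uniform spectral gap at $\nu_0$. Theorem 3 also does not show that the energy grows linearly in $\nu-\nu_0$, so the question of incompressibility raised in [7] remains open. Gap inequalities have recently been established for the fermionic Laughlin pseudopotential [15,16]. By Eq. (9), a gap inequality for the seven amplitudes (8) at $n=0$ would give a gap at $\nu=2/7$ for all positive interaction strengths at once.

## Appendix. Contact amplitudes

Let $R=\bar Z-\frac12\partial_Z$, so that $a_{1,2}^\dagger=R\pm(r+\bar u)$. The operators $R$, $r$ and $\bar u$ commute. At contact we may therefore put $\bar u=0$ at once, and set $u=0$ after differentiating. We apply Eq. (5) to particles 1 and 2 and drop the terms that are odd in $u$:

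$$
\begin{aligned}
\Psi_{\downarrow\downarrow}&=(R^2-r^2)^{n+1}\left[F_{00}+2RF_++2rF_-+(R^2-r^2)F_{11}\right],\\
\Psi_{\uparrow\uparrow}&=\gamma^2(R^2-r^2)^{n}\left[F_{00}+2\rho RF_++2\rho rF_-+\rho^2(R^2-r^2)F_{11}\right],\\
\Psi_{\uparrow\downarrow}&=-\gamma(R^2-r^2)^{n}\left[RF_{00}+\big((\rho+1)R^2-(\rho-1)r^2\big)F_++2RrF_-+\rho R(R^2-r^2)F_{11}\right].
\end{aligned}
$$

By symmetry, $\Psi_{\downarrow\uparrow}=\Psi_{\uparrow\downarrow}$ at contact.

Each expression has the form $\sum_jR^jf_j$ with $f_j$ holomorphic in $Z$. On the torus the $f_j$ obey the boundary conditions for flux $2N_\Phi$, because the factor acquired under a common shift of $z_1$ and $z_2$ does not involve $u$. For the weight $e^{-2|Z|^2}$, the adjoint of $R$ is $\frac12\partial_{\bar Z}$. In both geometries, therefore,

$$
\Big\|\sum_jR^jf_j\Big\|^2=\sum_j j!\,2^{-j}\|f_j\|^2 . \tag{A.1}
$$

It remains to read off the coefficients $f_j$, using $\binom{l+1}{k+1}=\frac{l+1}{k+1}\binom lk$.

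In $\Psi_{\downarrow\downarrow}$, the coefficient of $R^{2n+4}$ is $Y_0$. For $0\le k\le n+1$, the coefficient of $R^{2(n+1-k)+1}$ is $2(-1)^k\binom{n+1}kS_k$, and that of $R^{2(n+1-k)}$ is

$$
(-1)^k\binom{n+1}{k}\left[X_k+D_k-\frac{n+2}{k+1}Y_{k+1}\right].
$$

The bracket is the first line of Eq. (7) for $k\le n$, and it is $\Omega$ for $k=n+1$.

In $\Psi_{\uparrow\downarrow}$, for $0\le k\le n$, the coefficient of $R^{2(n-k)+1}$ is $-\gamma(-1)^k\binom nk$ times the second line of Eq. (7). In $\Psi_{\uparrow\uparrow}$, the coefficient of $R^{2(n-k)}$ is $\gamma^2(-1)^k\binom nk$ times the third line. All other coefficients are multiples of $Y_0$ or combinations of $S_0,\dots,S_{n+1}$. This establishes the list used in Sec. 4.

For the two-body scale quoted in Sec. 5.3, take $n=0$, $\Delta=0$ and equal couplings $g$. Then $\rho=4/3$, $w_0=5/2$ and $w_1=14/3$. In the plane, rotation symmetry makes the pair states with $F_{00}\propto1$, $F_+=0$, $F_-\propto u$ and $F_{11}\propto u^2$ an invariant subspace of the projected interaction. By Eq. (7), it contains no zero mode.

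Choose $F_{00}=0$, $F_-=-4u$ and $F_{11}=6u^2$, so that $D_0=4$ and $Y_1=3$. The only nonzero contact amplitude is $\Psi_{\downarrow\downarrow}=-2R^2$. With the normalization $\|u^j\|^2=j!\,2^{-j}$, the squared norm of the state is $16w_0w_1+18w_1^2=1736/3$. By Eq. (A.1) its energy, before dividing by the norm, is $2v_0$. Here $v_0=gB/2\pi$ is the contact energy of two particles in the same Gaussian orbital of the lowest Landau level. There is thus a nonzero two-body eigenvalue of at most $3v_0/868<5.6\times10^{-4}gB$.
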